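\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{Cross-ratio degrees and relations among perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
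\subjclass[2020]{14N10, 14H10, 05C70, 05C65}

\begin{abstract}
A \emph{cross-ratio degree} is the number of configurations of $n$ points on $\P^1$, up to M\"obius transformation, on which $n-3$ chosen cross-ratios take given general values. Silversmith bounded it above by the number of perfect matchings of a bipartite graph. We turn this bound into an exact formula: the degree is the dimension of the vector space generated by these matchings, modulo explicit relations that come from the failures of a Hall-type condition. As consequences, we characterize combinatorially when Silversmith's bound is attained, sharpen it in every other case, and obtain a lower bound. The formula and the characterization extend to Kapranov degrees.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

\subsection{Cross-ratio degrees and main result}
Up to M\"obius transformation, four distinct points of $\P^1$ are determined by one complex number, their cross-ratio. We ask how many configurations of $n$ points share $n-3$ given cross-ratios. Let $\T=(V,E)$ be a 4-uniform hypergraph with $n\ge4$ vertices and $n-3$ hyperedges, repetitions allowed. Let $M_{0,V}$ be the moduli space of injections $V\to\P^1$ up to M\"obius transformation. Recording the cross-ratio of each hyperedge gives a map
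$$M_{0,V}\longrightarrow\prod_{e\in E}M_{0,e}\cong(\C\setminus\{0,1\})^{n-3}$$
between varieties of dimension $n-3$. Its degree, which is zero if the map is not dominant, is the \textbf{\textit{cross-ratio degree}} $d_\T$.

Let $G_\T$ be the bipartite incidence graph of $\T$, and fix a set $R\subseteq V$ of three vertices. We regard a perfect matching of $G_\T-R$ as a bijection $\mu:E\to V\setminus R$ with $\mu(e)\in e$ for all $e$, and we write $P(G_\T-R)$ for their number. Silversmith \cite[Thm.~1.1]{Sil22} proved that
\begin{equation}\label{eq:Silversmith}
d_\T\le P(G_\T-R).
\end{equation}
This inequality is often strict \cite[Rem.~1.2]{Sil22}, and it can be off by a factor exponential in $n$ for every choice of $R$ (Example \ref{ex:Gap}). Our main result accounts for the whole difference, by means of linear relations among the matchings.

A \emph{crowded system} $(J,o)$ consists of a nonempty subset $J\subseteq E$ and an omitted vertex $o(e)\in e$ for each $e\in J$, such that the remaining triples cover few vertices:
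$$\Bigl\lvert\,\bigcup_{e\in J}\bigl(e\setminus\{o(e)\}\bigr)\Bigr\rvert\le\abs J+1.$$
Take an indeterminate $p_{e,v}$ for each incidence $v\in e$. To a crowded system $(J,o)$ and a perfect matching $\mu_0$ of $G_\T-R$ we attach the following formal linear combination of perfect matchings:
\begin{equation}\label{eq:Relation}
\sum_{\mu\,:\ \mu=\mu_0\text{ on }E\setminus J}\ \Bigl(\,\prod_{e\in J}\bigl(p_{e,\mu(e)}-p_{e,o(e)}\bigr)\Bigr)\,\mu.
\end{equation}
Let $\Lambda_{\T,R}$ be the matrix whose rows are the vectors \eqref{eq:Relation}. Its columns are indexed by the perfect matchings of $G_\T-R$, and we take its rank over the field of rational functions in the $p_{e,v}$.

\begin{thm}\label{thm:Main}
For every 4-uniform hypergraph $\T$ with $n$ vertices and $n-3$ hyperedges, and every set $R$ of three vertices,
$$d_\T=P(G_\T-R)-\rank\Lambda_{\T,R}.$$
That is, $d_\T$ is the dimension of the vector space generated by the perfect matchings of $G_\T-R$, modulo the relations \eqref{eq:Relation}.
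\end{thm}

\begin{ex}\label{ex:Small}
Let $V=\{1,\ldots,5\}$ and $R=\{1,2,3\}$, and let the hyperedges be $e=\{1,2,4,5\}$ and $f=\{1,3,4,5\}$. There are two perfect matchings $\mu$ and $\mu'$, with $\mu(e)=4$ and $\mu'(e)=5$. The only crowded system has $J=\{e,f\}$, $o(e)=2$ and $o(f)=3$. It gives the relation
$$(p_{e,4}-p_{e,2})(p_{f,5}-p_{f,3})\,\mu+(p_{e,5}-p_{e,2})(p_{f,4}-p_{f,3})\,\mu',$$
so $d_\T=2-1=1$.
\end{ex}

The positions of the nonzero entries of $\Lambda_{\T,R}$ already give purely combinatorial statements. Call a set $S\subseteq V$ with $\abs S\ge2$ a \emph{trap} for $\mu$ if every vertex of $S$, with at most one exception, is matched by $\mu$ to a hyperedge having at least three vertices in $S$. Fix any total order on the perfect matchings, and call $\mu$ \emph{broken} if it is the first matching with nonzero coefficient in some relation \eqref{eq:Relation}.

\begin{cor}\label{cor:Combinatorial}
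Let $\T$ and $R$ be as above.
\begin{enumerate}
\item[(a)] Equality holds in \eqref{eq:Silversmith} if and only if no perfect matching of $G_\T-R$ has a trap.
\item[(b)] We have
$$\#\{\mu:\mu\text{ has no trap}\}\ \le\ d_\T\ \le\ \#\{\mu:\mu\text{ is not broken}\}.$$
This upper bound is strictly smaller than $P(G_\T-R)$ whenever \eqref{eq:Silversmith} is strict.
\end{enumerate}
\end{cor}

We prove Theorem \ref{thm:Main} in the wider setting of the \emph{Kapranov degrees} of Brakensiek, Eur, Larson and Li \cite{BELL}. These are the intersection numbers on $\Mbar_{0,n}$ of $\psi$ classes pulled back along forgetful maps. Theorem \ref{thm:Kapranov} makes their weighted matching bound exact in the same way, and Proposition \ref{prop:Traps} determines when that bound is attained.

In Section \ref{sec:Reformulation} we put a symmetric bilinear form on the space spanned by the matchings, and attach a vector in this space to each configuration being counted. The proof, in Section \ref{sec:Proof}, then has three steps. First, these vectors are non-isotropic and are orthogonal to each other and to all the relations, which bounds $d_\T$ from above (Claim \ref{claim:Upper}). Second, we drop one constraint to get a curve in $\Mbar_{0,n}$, and show that each of its boundary points produces relations (Claim \ref{claim:Rank}). Third, we show that the form is nondegenerate on these relations (Claim \ref{claim:Gram}). They are therefore independent, and a divisor class computation (Proposition \ref{prop:Class}) shows that there are exactly enough of them.

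Section \ref{sec:Analysis} contains the proof of Corollary \ref{cor:Combinatorial} and some applications. For instance, a nonzero bound \eqref{eq:Silversmith} is never attained if $n\ge5$ and any two hyperedges share at most one vertex. Theorem \ref{thm:Main} expresses $d_\T$ as a dimension; we do not obtain a combinatorial rule that selects a basis of matchings (Question \ref{q:Basis}).

\subsection{Other methods of computing and bounding \texorpdfstring{$d_\T$}{d\_T}}\label{sec:Other}

\subsubsection{Matching bounds}
Silversmith proved \eqref{eq:Silversmith} by counting curves in $(\P^1)^{n-3}$. A second proof, which covers Kapranov degrees, is given in \cite[Thm.~C]{BELL}. It compares $\Mbar_{0,n}$ with $(\P^1)^{n-3}$, and we use the same comparison in Proposition \ref{prop:Class}. Fink, Nabijou and Silversmith \cite[Thm.~A]{FNS} extended \eqref{eq:Silversmith} to configurations in higher-dimensional projective spaces. For cross-ratio degrees, both extensions reduce to \eqref{eq:Silversmith} itself. Bartzos, Emiris and Schicho \cite{BES} studied related permanent bounds for realizations of rigid graphs, together with an algebraic test for their exactness.

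\subsubsection{Recursions}
Any single cross-ratio degree can be computed by a recursion over boundary divisors, due to Gallet, Grasegger and Schicho \cite{GGS} and to Goldner \cite{Gol}, and generalized in \cite[Thm.~B]{BELL}. It presents $d_\T$ as a number of trivalent trees rather than in terms of matchings. We do not use it.

\subsubsection{Nonvanishing and special families}
The degree $d_\T$ is positive exactly when any $k\ge1$ hyperedges cover at least $k+3$ vertices; see \cite[Thm.~3.3]{JK} and \cite[Thm.~A]{BELL}. Exact values are known when all hyperedges share a vertex \cite[Thm.~3.2]{CT}, for hypergraphs that come from triangulated polygons \cite{Sil24}, and for certain Kapranov degrees in which all the subsets share three vertices \cite[Thm.~D]{BELL}.

\subsubsection{Multiparameter eigenvalue problems}
In the notation of Section \ref{sec:Reformulation}, each constraint says that a symmetric bilinear form on a space $W_e$, depending linearly on the positions of the points, is degenerate. The constraints thus form a multiparameter eigenvalue problem in the sense of Atkinson \cite{Atk}, and Lemma \ref{lem:Orthogonal}(a) is an instance of the classical orthogonality of its eigenvectors. Our problem also has unwanted solutions, in which points collide, and these need not be isolated. The main work is to show that the relations \eqref{eq:Relation} remove exactly their contribution.

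\section{Reformulation as an orthogonality problem}\label{sec:Reformulation}

From now on $\T=(V,E)$ is allowed to be a \emph{marked} hypergraph. We still have $\abs V=n$ and $\abs E=n-3$, but a hyperedge $e$ may have any size $\abs e\ge4$, and it carries a marked vertex $i(e)\in e$. We put $e^\circ=e\setminus\{i(e)\}$. We write $\one$ for an all-ones vector and $\cdot$ for the standard bilinear dot product on $\C^V$.

For $x\in\C^V$ with $x_v\ne x_{i(e)}$ for all $v\in e^\circ$, let
$$s_e(x)=\Bigl(\frac1{x_v-x_{i(e)}}\Bigr)_{v\in e^\circ}\in\C^{e^\circ}.$$
When the coordinates of $x$ are distinct, the class of $s_e(x)$ in $\P(\C^{e^\circ}/\C\one)$ is invariant under M\"obius transformations. By Kapranov \cite{Kap}, it extends to a morphism
$$\kappa_e:\Mbar_{0,V}\longrightarrow\Mbar_{0,e}\longrightarrow\P(\C^{e^\circ}/\C\one),$$
and the pullback $H_e$ of the hyperplane class is the pullback of $\psi_{i(e)}$ from $\Mbar_{0,e}$. The \emph{Kapranov degree} of $\T$ is $d_\T=\int_{\Mbar_{0,V}}\prod_{e\in E}H_e$. If $\abs e=4$, then $\kappa_e$ is the cross-ratio. So for 4-uniform $\T$ we recover the cross-ratio degree, whatever the marking.

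For each $e$ choose nonzero numbers $c_{e,v}$, $v\in e^\circ$, with sum zero. They define a hyperplane in $\P(\C^{e^\circ}/\C\one)$, whose pullback is a divisor $Z_e\subseteq\Mbar_{0,V}$ of class $H_e$. On configurations of distinct points of $\C$, it has the equation
$$\phi_e(x):=\sum_{v\in e^\circ}\frac{c_{e,v}}{x_v-x_{i(e)}}=0.$$
Let
$$W_e=\Bigl\{w\in\C^{e^\circ}:\sum_{v\in e^\circ}c_{e,v}w_v=0\Bigr\},$$
and note that $\one\in W_e$. For each $v\in V$ we define a vector space $N_{e,v}$ with a symmetric bilinear form:
\begin{itemize}
\item if $v\in e^\circ$, then $N_{e,v}=\C$, with the form $\langle\alpha,\beta\rangle=c_{e,v}\alpha\beta$;
\item if $v=i(e)$, then $N_{e,v}=W_e/\C\one$, with the form induced by $(w,w')\mapsto-\sum_{u\in e^\circ}c_{e,u}w_uw'_u$;
\item if $v\notin e$, then $N_{e,v}=0$.
\end{itemize}
The dimension $\nu_{e,v}$ of $N_{e,v}$ is $1$, $\abs e-3$ and $0$ respectively. We regard $W_e$ as a subspace of $N_e=\bigoplus_{v\in V}N_{e,v}$, by giving $w\in W_e$ the extra component $w_{i(e)}=w\bmod\one$.

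For $S\subseteq V$, let $W_e(S)$ consist of the elements of $W_e$ whose components outside $S$ vanish. Its dimension $m_e(S)$ depends on the \emph{type} of $e$ relative to $S$:
\begin{itemize}
\item \emph{Type I:} $i(e)\in S$ and $e^\circ\cap S\ne\emptyset$. Then $W_e(S)=W_e\cap\C^{e^\circ\cap S}$ and $m_e(S)=\abs{e\cap S}-2$.
\item \emph{Type II:} $i(e)\notin S$ and $e^\circ\subseteq S$. Then $W_e(S)=\C\one$ and $m_e(S)=1$.
\item \emph{Type III:} all other cases. Then $m_e(S)=0$.
\end{itemize}

Now let $F\subseteq E$ and $U\subseteq V\setminus R$ satisfy $\abs F=\abs U$. For a tuple $w=(w_e)\in\prod_{e\in F}N_e$, write $w_{e,v}$ for the $v$-component of $w_e$. Define
$$\A(F,U)=\bigoplus_{\mu}\ \bigotimes_{e\in F}N_{e,\mu(e)},\qquad [w]_U=\sum_\mu\ \bigotimes_{e\in F}w_{e,\mu(e)}\in\A(F,U),$$
where $\mu$ runs over the bijections $F\to U$ with $\mu(e)\in e$ for all $e$. Call $w$ \emph{crowded} if there is a set $S\subseteq V$ with $\abs S\ge2$ such that $w_e\in W_e(S)$ for at least $\abs S-1$ of the hyperedges $e\in F$. Let $\K(F,U)\subseteq\A(F,U)$ be the span of the vectors $[w]_U$ with $w$ crowded. We abbreviate $\A=\A(E,V\setminus R)$ and $\K=\K(E,V\setminus R)$.

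Give a perfect matching $\mu$ of $G_\T-R$ the weight $\omega(\mu)=\prod_{e}\nu_{e,\mu(e)}$. Then $\dim\A=\sum_\mu\omega(\mu)$ is the upper bound for $d_\T$ proved in \cite[Thm.~C]{BELL}.

\begin{thm}\label{thm:Kapranov}
For every marked hypergraph $\T$, every $R$, and general coefficients $c_{e,v}$, we have $d_\T=\dim\A/\K$.
\end{thm}

\begin{prop}\label{prop:Specialize}
Theorem \ref{thm:Kapranov} implies Theorem \ref{thm:Main}.
\end{prop}
\begin{proof}
Mark the 4-uniform hypergraph $\T$ arbitrarily. Give the $p_{e,v}$ general complex values, which does not change the rank of $\Lambda_{\T,R}$. Let $\pi_e=(1/(p_{e,v}-p_{e,i(e)}))_{v\in e^\circ}$, and choose the $c_{e,v}$ so that $W_e$ is spanned by $\one$ and $\pi_e$. The resulting hyperplanes are general. The four components of $\pi_e\in N_e$ are nonzero, and we use them as bases of the four lines $N_{e,v}$. This identifies $N_e$ with $\C^e$, and $\A$ with the vector space that has the perfect matchings as a basis.

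In these bases $\pi_e$ becomes $(1,1,1,1)$, and $\one\in W_e$ becomes $(p_{e,v}-p_{e,i(e)})_{v\in e}$. Hence $W_e=\{(\alpha+\beta p_{e,v})_{v\in e}:\alpha,\beta\in\C\}$. It follows that $W_e(S)$ is spanned by the vectors
$$w_e^{o}=(p_{e,v}-p_{e,o})_{v\in e},\qquad o\in e,\quad e\setminus\{o\}\subseteq S.$$
Since $[w]_{V\setminus R}$ is multilinear in the $w_e$, the space $\K$ is spanned by those $[w]_{V\setminus R}$ for which there is a crowded system $(J,o)$ such that $w_e=w_e^{o(e)}$ for $e\in J$ and $w_e$ is a basis vector for $e\notin J$. Apart from zero vectors, these are exactly the vectors \eqref{eq:Relation}.
\end{proof}

We now set up the orthogonality relations. For $w,w'\in N_e$ and $x\in\C^V$, put
$$w*w'=(\langle w_v,w'_v\rangle)_{v\in V}\in\C^V,\qquad xw=(x_vw_v)_{v\in V}\in N_e.$$
We say that $w\in W_e$ is \emph{adapted} to $x$ if $xw\in W_e$. The form on $N_{e,i(e)}$ was chosen so that, for all $w,w'\in W_e$,
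\begin{equation}\label{eq:Isotropic}
(w*w')\cdot\one=0,\qquad\text{and hence}\qquad(w*w')\cdot x=0\ \text{ if $w$ or $w'$ is adapted to $x$.}
\end{equation}
If $\phi_e(x)=0$, then $s_e(x)\in W_e$, and a direct computation gives
\begin{equation}\label{eq:Gradient}
x\,s_e(x)=\one+x_{i(e)}s_e(x),\qquad s_e(x)*s_e(x)=-\nabla\phi_e(x).
\end{equation}
In the first identity $\one$ is the element of $W_e$, whose $i(e)$-component is zero. In particular $s_e(x)$ is adapted to $x$.

Fix orderings of $E$ and $V$, so that every bijection $\mu:F\to U$ has a sign. Give $\A(F,U)$ the symmetric bilinear form for which distinct summands are orthogonal, and which on the summand of $\mu$ is $\sgn(\mu)$ times the tensor product of the forms on the $N_{e,\mu(e)}$. Then
\begin{equation}\label{eq:Determinant}
\langle[w]_U,[w']_U\rangle=\det\bigl((w_e*w'_e)_v\bigr)_{e\in F,\,v\in U}.
\end{equation}

\begin{lem}\label{lem:Orthogonal}
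Let $x\in\C^V$, and let $\sigma\in\prod_{e\in F}W_e$ have every entry adapted to $x$.
\begin{enumerate}
\item[(a)] Let $x'\ne x$ agree with $x$ outside $U$, and let $\sigma'\in\prod_{e\in F}W_e$ have every entry adapted to $x'$. Then $\langle[\sigma]_U,[\sigma']_U\rangle=0$.
\item[(b)] If the coordinates of $x$ are distinct, then $[\sigma]_U$ is orthogonal to $\K(F,U)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \eqref{eq:Isotropic}, each $\sigma_e*\sigma'_e$ is orthogonal to the nonzero vector $x-x'$, which is supported on $U$. So the matrix in \eqref{eq:Determinant} is singular.

(b) Let $w$ be crowded, with corresponding set $S$. If $w_e\in W_e(S)$, then $\sigma_e*w_e$ is supported on $S$, and it is orthogonal to $\one$ and to $x$ by \eqref{eq:Isotropic}. The vectors with these properties form a space of dimension $\abs S-2$. At least $\abs S-1$ of the $\sigma_e*w_e$ lie in it, so the rows of the matrix in \eqref{eq:Determinant} are dependent.
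\end{proof}

\section{Proof of Theorems \ref{thm:Main} and \ref{thm:Kapranov}}\label{sec:Proof}

\subsection{The constraints near the boundary}\label{sec:Boundary}
Place the points of $R$ at three distinct points of $\C\subseteq\P^1$. The position of any other point $v$ is then a morphism $x_v:\Mbar_{0,V}\to\Mbar_{0,R\cup\{v\}}\cong\P^1$, and we let $\xi_v$ be the class of a fiber. For $v\in R$ we let $x_v$ be the constant function and put $\xi_v=0$. The map $x=(x_v)_{v\in V}$ identifies $M_{0,V}$ with the space of injections $V\to\P^1$ having the prescribed values on $R$. It sends boundary points to non-injective maps.

The boundary divisors of $\Mbar_{0,V}$ are the $D_S$, where $S\subseteq V$, $\abs S\ge2$ and $\abs{S\cap R}\le1$. The open stratum of $D_S$ is
$$D_S^\circ=M_{0,S\cup\{\star\}}\times M_{0,(V\setminus S)\cup\{\star\}};$$
see \cite{Knu}. Near a point of $D_S^\circ$ at which all $x_v$ are finite, we use the standard local coordinates $(z,y,t)$ in which
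\begin{equation}\label{eq:Chart}
x=y+tz,\qquad D_S=\{t=0\}.
\end{equation}
Here $z\in\C^V$ vanishes outside $S$ and is injective on $S$. It is normalized by $z_u=0$ and $z_{u'}=1$, for two fixed vertices $u,u'\in S$ with $S\cap R\subseteq\{u\}$. The vector $y\in\C^V$ takes the prescribed values on $R$, has a constant value $y_S$ on $S$, and has no other repeated values. Thus $z$ and $y$ are coordinates on the first and second factors of $D_S^\circ$.

Write $i=i(e)$ and let $t\to0$. The vector $s_e(x)$ behaves as follows, according to the type of $e$ relative to $S$.
\begin{itemize}
\item Type I: $t\,s_e(x)$ is holomorphic. At $t=0$ its entries are $1/(z_v-z_i)$ for $v\in e^\circ\cap S$, and $0$ for $v\in e^\circ\setminus S$.
\item Type II: $s_e(x)=(y_S-y_i)^{-1}\one-t\,(y_S-y_i)^{-2}(z_v)_{v\in e^\circ}+O(t^2)$.
\item Type III: $s_e(x)$ is holomorphic, with value $s_e(y)$ at $t=0$.
\end{itemize}
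So, modulo $\one$, the vectors $t\,s_e(x)$, $t^{-1}s_e(x)$ and $s_e(x)$ respectively are holomorphic and nonzero along $t=0$. Hence $t\phi_e$, $t^{-1}\phi_e$ and $\phi_e$ respectively are local equations for $Z_e$. Up to units, their restrictions to $D_S^\circ$ are
\begin{equation}\label{eq:Restricted}
\text{I: }\ \phi_e^S(z):=\sum_{v\in e^\circ\cap S}\frac{c_{e,v}}{z_v-z_i},\qquad
\text{II: }\ \phi_e^S(z):=\sum_{v\in e^\circ}c_{e,v}z_v,\qquad
\text{III: }\ \phi_e(y).
\end{equation}

\begin{prop}\label{prop:Class}
For every $e\in E$ we have the equality of divisor classes
$$\sum_{v\in V}\nu_{e,v}\,\xi_v=H_e+\sum_Sm_e(S)\,D_S.$$
\end{prop}
\begin{proof}
Take the $c_{e,v}$ general, so that $Z_e$ contains none of the divisors $D_S$ and none of the fibers $\{x_v=\infty\}$. These fibers are reduced and irreducible. We compute the divisor of the rational function
$$g=\phi_e\prod_{v\in e^\circ}(x_v-x_i)=\sum_{v\in e^\circ}c_{e,v}\prod_{u\in e^\circ\setminus\{v\}}(x_u-x_i).$$
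Away from the divisors just listed, it is $Z_e$. Along $D_S$, the order of $g$ is $-1+(\abs{e\cap S}-1)$ in type I, $1$ in type II and $0$ in type III. In each case this is $m_e(S)$.

The polynomial $g$ has degree one in $x_v$ for $v\in e^\circ$. Since $\sum_vc_{e,v}=0$, it has degree $\abs e-3$ in $x_i$, with leading coefficient $\pm\sum_vc_{e,v}x_v$. For general $c_{e,v}$, none of the leading coefficients vanishes identically on $M_{0,V}$. So $g$ has a pole of order $\nu_{e,v}$ along $\{x_v=\infty\}$ for each $v\notin R$.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem \ref{thm:Kapranov}]
For $F\subseteq E$ and $U\subseteq V\setminus R$ with $\abs F=\abs U=k$, put
$$d(F,U)=\int_{\Mbar_{0,V}}\ \prod_{f\in F}H_f\prod_{v\in V\setminus(R\cup U)}\xi_v.$$
We prove by induction on $k$ that, for general coefficients,
\begin{equation}\label{eq:Induction}
\dim\A(F,U)/\K(F,U)=d(F,U).
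\end{equation}
The theorem is the case $k=n-3$. If $k=0$, then $\A(F,U)=\C$ and $\K(F,U)=0$, and $d(F,U)=1$ because $x$ is birational onto $(\P^1)^{V\setminus R}$.

Let $k\ge1$. Choose $e\in F$ and put $F'=F\setminus\{e\}$. Choose general points $a_v\in\P^1$ for $v\in V\setminus(R\cup U)$, and let
$$C=\bigcap_{f\in F'}Z_f\ \cap\bigcap_{v\in V\setminus(R\cup U)}\{x_v=a_v\}\ \subseteq\ \Mbar_{0,V}.$$
These $n-4$ divisors, and also $Z_e$, are general members of base-point-free linear systems. Bertini's theorem, applied to $\Mbar_{0,V}$ and to each boundary stratum, gives the following.
\begin{enumerate}
\item[(i)] The $n-4$ divisors meet transversely. So $C$ is a smooth projective curve, possibly disconnected or empty.
\item[(ii)] The set $B$ of boundary points on $C$ is finite. Each $q\in B$ lies in an open stratum $D_{S_q}^\circ$, and the restrictions of the $n-4$ divisors to this stratum meet transversely at $q$. In particular, the function $t$ of \eqref{eq:Chart} is a local coordinate on $C$ at $q$.
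\item[(iii)] The divisor $Z_e$ meets $C$ transversely in $d(F,U)$ points, none of which lies in $B$.
\end{enumerate}
The divisors $Z_f$ and the spaces $W_f$ do not depend on the coordinate on $\P^1$. After a M\"obius change of that coordinate, we may therefore assume that every $x_v$ is finite on $B\cup(C\cap Z_e)$. Note that the functions $x_v$ with $v\notin U$ are distinct constants on $C$.

\begin{claim}\label{claim:Upper}
The codimension of $\K(F,U)$ in $\A(F,U)$ is at least $d(F,U)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:Upper}]
To each $r\in C\cap Z_e$ attach the vector $\theta_r=[(s_f(x(r)))_{f\in F}]_U$. These vectors are pairwise orthogonal by Lemma \ref{lem:Orthogonal}(a). By \eqref{eq:Gradient} and \eqref{eq:Determinant},
$$\langle\theta_r,\theta_r\rangle=\pm\det\bigl(\partial\phi_f/\partial x_v\bigr)_{f\in F,\,v\in U},$$
which is nonzero by (i) and (iii). So the $d(F,U)$ linear forms $\langle\theta_r,-\rangle$ are independent. They vanish on $\K(F,U)$ by Lemma \ref{lem:Orthogonal}(b).
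\end{proof}

It remains to construct enough relations. Sorting the matchings by the vertex matched to $e$ gives an orthogonal decomposition
\begin{equation}\label{eq:Decomposition}
\A(F,U)=\bigoplus_{v\in U}\A(F',U\setminus\{v\})\otimes N_{e,v},
\end{equation}
in which the form on each summand is the tensor product form, up to sign. For $w'\in\prod_{f\in F'}N_f$ and $w\in N_e$ we have $[w',w]_U=\sum_v[w']_{U\setminus\{v\}}\otimes w_v$. A crowded tuple stays crowded when an entry is appended. Hence $\K(F,U)$ contains
$$\K'=\bigoplus_{v\in U}\K(F',U\setminus\{v\})\otimes N_{e,v}.$$
The degree of $\xi_v$ on $C$ is $d(F',U\setminus\{v\})$ if $v\in U$, and zero otherwise. The induction hypothesis and Proposition \ref{prop:Class} therefore give
\begin{equation}\label{eq:Count}
\codim\K'=\sum_{v\in U}\nu_{e,v}\,d(F',U\setminus\{v\})=d(F,U)+\sum_{q\in B}m_e(S_q).
\end{equation}
We will find $m_e(S_q)$ further relations for each $q\in B$.

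Choose small disjoint discs $\Delta_q\subseteq C$ around the points $q\in B$, on which $x$ is finite. For $f\in F'$, the vector $s_f(x)$ lies in $W_f$ on $\Delta_q\setminus\{q\}$. Let $\sigma_f:\Delta_q\to W_f$ be the holomorphic extension of $t\,s_f(x)$ if $f$ has type I relative to $S_q$, and of $s_f(x)$ otherwise. By \eqref{eq:Gradient} and continuity, $\sigma_f(r)$ is adapted to $x(r)$ for every $r\in\Delta_q$.

Call $f\in F'$ \emph{inner} at $q$ if it has type I or II relative to $S=S_q$, and \emph{outer} otherwise. Let $(z,y,0)$ be the coordinates of $q$. The limits computed in Section \ref{sec:Boundary} show the following.
\begin{itemize}
\item If $f$ is inner, then $\sigma_f(q)\in W_f(S)$, and $\sigma_f(q)*\sigma_f(q)$ is a nonzero multiple of $\nabla\phi_f^S(z)$. Here the gradient is taken with respect to all $z_v$, $v\in S$, and is extended by zero outside $S$.
\item If $f$ is outer, then $\sigma_f(q)*\sigma_f(q)=-\nabla\phi_f(y)$.
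\end{itemize}
For $r,r'\in\bigcup_q\Delta_q$, consider the $(k-1)\times k$ matrix
$$A(r,r')=\bigl((\sigma_f(r)*\sigma_f(r'))_v\bigr)_{f\in F',\,v\in U},$$
which is holomorphic in $(r,r')$. The vector $x(r)-x(r')$ is supported on $U$, and \eqref{eq:Isotropic} gives
\begin{equation}\label{eq:Kernel}
A(r,r')\,\bigl(x(r)-x(r')\bigr)=0.
\end{equation}

\begin{claim}\label{claim:Rank}
Let $q\in B$ and $S=S_q$. Exactly $\abs S-2$ hyperedges of $F'$ are inner at $q$, and $A(q,q)$ has rank $k-1$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:Rank}]
By (ii), the differentials of the $n-4$ equations of $C$, restricted to $D_S^\circ$, form a basis of the cotangent space of $D_S^\circ$ at $q$. By \eqref{eq:Restricted}, the equations of the inner hyperedges involve only the first factor of $D_S^\circ$. The equations of the outer hyperedges, and the equations $x_v=a_v$, involve only the second. So each of these two groups gives a basis of the cotangent space of its own factor. The first factor has dimension $\abs S-2$, which proves the first assertion.

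Suppose that $\rho=\sum_{f\in F'}\alpha_f\,\sigma_f(q)*\sigma_f(q)$ vanishes on $U$. Let $\eta\in\C^V$ be constant on $S$ and zero outside $U$. Such vectors $\eta$ are exactly the tangent vectors to the second factor that are killed by all $dx_v$ with $v\notin U$. We have $\rho\cdot\eta=0$. The inner terms contribute nothing to this product, since they are supported on $S$ and have coordinate sum zero. Therefore $\sum_{f\text{ outer}}\alpha_f\,d\phi_f$ is, on the second factor, a combination of the $dx_v$ with $v\in V\setminus(R\cup U)$. By the previous paragraph, $\alpha_f=0$ for all outer $f$.

Now $\rho$ is supported on $S\setminus U$. This set has at most one element, because $x(q)$ is constant on $S$ and injective on $V\setminus U$. As $\rho$ has coordinate sum zero, $\rho=0$. The differentials of the inner equations are independent, so $\alpha_f=0$ for inner $f$ as well.
\end{proof}

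For $q\in B$ and $w\in W_e(S_q)$, define
$$b(q,w)=\bigl[(\sigma_f(q))_{f\in F'},\,w\bigr]_U\in\A(F,U).$$
This is linear in $w$. The inner hyperedges together with $e$ make $\abs{S_q}-1$ hyperedges, so the tuple is crowded and $b(q,w)\in\K(F,U)$. Moreover $b(q,w)$ is orthogonal to $\K'$. Indeed, for $r\in\Delta_q\setminus\{q\}$ the coordinates of $x(r)$ are distinct, so $[(\sigma_f(r))_{f\in F'},w]_U$ is orthogonal to $\K'$ by \eqref{eq:Decomposition} and Lemma \ref{lem:Orthogonal}(b). Now let $r\to q$.

\begin{claim}\label{claim:Gram}
The bilinear form on $\bigoplus_{q\in B}W_e(S_q)$ given by $\langle b(q,w),b(q',w')\rangle$ is nondegenerate.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:Gram}]
By \eqref{eq:Determinant}, $\langle b(q,w),b(q',w')\rangle$ is, up to a fixed sign, the determinant of the matrix obtained from $A(q,q')$ by appending the row $(w*w')|_U$.

We first show that it vanishes when $q\ne q'$. Since $x(q)$ is constant on $S_q$, the vector $w$ is adapted to $x(q)$, and likewise $w'$ is adapted to $x(q')$. If $x(q)\ne x(q')$, we conclude by Lemma \ref{lem:Orthogonal}(a). If $x(q)=x(q')$, it suffices to show that $A(q,q')$ has rank less than $k-1$. Suppose not. Then near $(q,q')$ the kernel of $A(r,r')$ is spanned by a nowhere vanishing holomorphic vector $\beta(r,r')$. By \eqref{eq:Kernel},
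$$x(r)-x(r')=h(r,r')\,\beta(r,r')$$
for a holomorphic function $h$ on a neighborhood of $(q,q')$ in $\Delta_q\times\Delta_{q'}$. The map $x$ is injective on $M_{0,V}$, and never takes the same value at an interior point and a boundary point. Since the discs are disjoint, $(q,q')$ is the only zero of $h$. This is impossible, because a holomorphic function of two variables has no isolated zeros.

It remains to show that the form is nondegenerate on each summand $W_e(S)$, where $S=S_q$. Let $\dot x$ be the derivative of $x$ along $C$ with respect to $t$, at $q$. It is supported on $U$. By \eqref{eq:Chart} we have $\dot x=\dot y+z$ with $\dot y$ constant on $S$, so $\dot x\ne0$. Put $r'=q$ in \eqref{eq:Kernel}, divide by $t(r)$ and let $r\to q$. This gives $A(q,q)\,\dot x=0$. By Claim \ref{claim:Rank}, the vector of signed maximal minors of $A(q,q)$ is a nonzero multiple of $\dot x$. Expanding the determinant along the appended row, we find a constant $\gamma\ne0$ such that
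$$\langle b(q,w),b(q,w')\rangle=\gamma\,(w*w')\cdot\dot x=\gamma\,(w*w')\cdot z\qquad\text{for all }w,w'\in W_e(S).$$
The second equality holds because $w*w'$ is supported on $S$ and has coordinate sum zero.

If $e$ has type III, then $W_e(S)=0$ and there is nothing to prove. Otherwise $\phi_e^S(z)\ne0$, since $q\notin Z_e$ by (iii). In type II we have $W_e(S)=\C\one$ and $(\one*\one)\cdot z=\phi_e^S(z)$, as required. In type I,
$$(w*w')\cdot z=\sum_{v\in e^\circ\cap S}c_{e,v}\,(z_v-z_{i(e)})\,w_vw'_v.$$
The right side is a nondegenerate diagonal form on $\C^{e^\circ\cap S}$. For this form, $W_e(S)$ is the orthogonal complement of the vector $(1/(z_v-z_{i(e)}))_{v}$, and the pairing of that vector with itself is $\phi_e^S(z)\ne0$. So the restriction to $W_e(S)$ is nondegenerate.
\end{proof}

If a sum $\sum_qb(q,w_q)$ lies in $\K'$, then it is orthogonal to every $b(q',w')$, and Claim \ref{claim:Gram} forces all $w_q=0$. Hence $\dim\K(F,U)/\K'\ge\sum_{q\in B}m_e(S_q)$. By \eqref{eq:Count}, the codimension of $\K(F,U)$ is at most $d(F,U)$. Together with Claim \ref{claim:Upper}, this proves \eqref{eq:Induction}.
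\end{proof}

Theorem \ref{thm:Main} now follows from Proposition \ref{prop:Specialize}. The proof also shows that the forms $\langle\theta_r,-\rangle$ identify $\A/\K$ with the space of functions on the $d_\T$ configurations being counted.

\begin{ex}\label{ex:Doubled}
We revisit the two hypergraphs worked out in \cite{Sil22}. The one with hyperedges $\{1,2,3,4\}$, $\{1,2,5,6\}$, $\{3,4,5,6\}$ has no crowded system. This explains why \eqref{eq:Silversmith} gives its degree $2$ for every $R$.

The other has $V=\{1,\ldots,5\}$ and two copies $e,f$ of $\{1,2,3,4\}$. For $R=\{3,4,5\}$ there are two perfect matchings, with $\mu(e)=1$ and $\mu'(e)=2$. The nonzero relations are
$$(p_{e,1}-p_{e,o})(p_{f,2}-p_{f,o})\,\mu+(p_{e,2}-p_{e,o})(p_{f,1}-p_{f,o})\,\mu',\qquad o=3,4.$$
They are independent, so $d_\T=2-2=0$.
\end{ex}

\begin{ex}\label{ex:Derangements}
The relations can be dependent. Let $V=\{1,\ldots,8\}$, with hyperedges
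$$e_0=\{5,6,7,8\},\quad e_1=\{2,3,4,5\},\quad e_2=\{1,3,4,6\},\quad e_3=\{1,2,4,7\},\quad e_4=\{1,2,3,8\},$$
and let $R=\{5,6,7\}$. Every perfect matching has $\mu(e_0)=8$, and $j\mapsto\mu(e_j)$ is one of the nine derangements of $\{1,2,3,4\}$. Any three of $e_1,\ldots,e_4$, with $o(e_j)=j+4$, form a crowded system. Put $\tilde\mu=\prod_{j=1}^4(p_{e_j,\mu(e_j)}-p_{e_j,j+4})\,\mu$. Up to scalars, these systems give the twelve relations
$$\sum_{\mu\,:\ \mu(e_j)=v}\tilde\mu,\qquad j,v\in\{1,2,3,4\},\quad j\ne v,$$
and one checks that every other relation is a combination of these. Their rank equals the dimension of the span of the nine derangement matrices. That span consists of the $4\times4$ matrices with zero diagonal and all row and column sums equal, and has dimension $6$. So $d_\T=9-6=3$. For $R=\{1,2,3\}$, on the other hand, there are three perfect matchings and none has a trap, which again gives $d_\T=3$.
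\end{ex}

\section{Some analysis of the formula}\label{sec:Analysis}

For a marked hypergraph, call $S\subseteq V$ with $\abs S\ge2$ a \emph{trap} for $\mu$ if every vertex of $S$, with at most one exception, equals $\mu(e)$ for some $e$ with $m_e(S)>0$. Explicitly, $m_e(S)>0$ means that $e^\circ\subseteq S$, or that $i(e)\in S$ and $\abs{e\cap S}\ge3$. When $\abs e=4$ this says $\abs{e\cap S}\ge3$, so the definition agrees with the one in Section \ref{sec:Intro}.

\begin{prop}\label{prop:Traps}
Every Kapranov degree satisfies
$$\sum_{\mu\text{ with no trap}}\omega(\mu)\ \le\ d_\T\ \le\ \sum_\mu\omega(\mu),$$
where $\mu$ runs over perfect matchings of $G_\T-R$. The upper bound, which is \cite[Thm.~C]{BELL}, is attained if and only if no perfect matching has a trap.
\end{prop}
\begin{proof}
By Theorem \ref{thm:Kapranov}, it suffices to show that $\K$ has nonzero projection to the summand of $\A$ indexed by $\mu$ if and only if $\mu$ has a trap.

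Let $w$ be crowded, with corresponding set $S$, and suppose that $w_{e,\mu(e)}\ne0$ for all $e$. At least $\abs S-1$ hyperedges have $w_e\in W_e(S)$. Each of them has $m_e(S)>0$ and $\mu(e)\in S$, so $S$ is a trap for $\mu$.

For the converse, note that if $m_e(S)>0$ and $v\in e\cap S$, then some element of $W_e(S)$ has nonzero $v$-component. In type II, take $\one$. In type I, take a nonzero element of $W_e\subseteq\C^{e^\circ}$ supported on two vertices of $e^\circ\cap S$, one of which is $v$ if $v\ne i(e)$. Both of its entries are nonzero, and so is its $i(e)$-component, since $\abs{e^\circ}\ge3$. So if $S$ is a trap for $\mu$, we can choose a crowded tuple $w$ with $w_{e,\mu(e)}\ne0$ for all $e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Combinatorial}]
Part (a) and the lower bound in (b) are the 4-uniform case of Proposition \ref{prop:Traps}. Rows of $\Lambda_{\T,R}$ whose first nonzero entries lie in different columns are independent. So the rank is at least the number of broken matchings, which gives the upper bound. If \eqref{eq:Silversmith} is strict, then $\Lambda_{\T,R}\ne0$ by Theorem \ref{thm:Main}, so some matching is broken.
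\end{proof}

For the rest of the paper $\T$ is 4-uniform. Traps may be large, and for this reason equality in \eqref{eq:Silversmith} requires the hyperedges to overlap.

\begin{prop}\label{prop:Strict}
Let $n\ge5$ and $P(G_\T-R)>0$. Suppose that some two vertices of $R$ lie in no common hyperedge, or that any two hyperedges share at most one vertex. Then $d_\T<P(G_\T-R)$.
\end{prop}
\begin{proof}
Let $R=\{v_1,v_2,v_3\}$, and let $\mu$ be a perfect matching. If no hyperedge contains both $v_1$ and $v_2$, then $V\setminus\{v_1,v_2\}$ is a trap for $\mu$, with $v_3$ as the exception. Suppose instead that $e$ contains $v_1$ and $v_2$, and that every other hyperedge meets $e$ in at most one vertex. Then every other hyperedge has at least three vertices in $V\setminus\{v_1,v_2,\mu(e)\}$. This set has $n-3\ge2$ elements, so it is a trap for $\mu$, again with exception $v_3$. Now apply Corollary \ref{cor:Combinatorial}(a).
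\end{proof}

\begin{ex}\label{ex:Gap}
Suppose that every hyperedge contains the same vertex $v\in R$, and order the matchings lexicographically. Then every matching but the last is broken. Indeed, let $\mu<\mu'$, and let $J$ consist of the hyperedges on the alternating cycle of $\mu$ and $\mu'$ through the first hyperedge where they differ. The triples $\{v,\mu(f),\mu'(f)\}$, $f\in J$, cover $\abs J+1$ vertices, so they define a crowded system. Its relation with $\mu_0=\mu$ involves only $\mu$ and the later matching obtained by switching along the cycle. Thus Corollary \ref{cor:Combinatorial}(b) recovers the bound $d_\T\le1$ of Castravet and Tevelev \cite[Thm.~3.2]{CT}.

For instance, take the $2k$ hyperedges $\{1,2,u_j,v_j\}$ and $\{1,3,u_j,v_j\}$, $1\le j\le k$, on $n=2k+3$ vertices. By Example \ref{ex:Small}, the points $1,2,3$ and the cross-ratios determine each pair $u_j,v_j$ uniquely. So $d_\T=1$, and our upper bound is exact whenever $1\in R$. In contrast, $P(G_\T-R)\ge2^{k-3}$ for every $R$. Indeed, a perfect matching exists by \eqref{eq:Silversmith}, and we may exchange $u_j$ with $v_j$ whenever neither lies in $R$.
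\end{ex}

\begin{question}\label{q:Basis}
By Theorem \ref{thm:Main}, some $d_\T$ perfect matchings form a basis of $\A/\K$. Can such a basis be selected by a combinatorial rule? The rule would have to use extra data, such as an ordering of $V$. In Example \ref{ex:Small} we have $d_\T=1$, while the two matchings are exchanged by an automorphism that fixes $R$ pointwise. Taking the unbroken matchings does not always work either: for the doubled hyperedge of Example \ref{ex:Doubled}, the two relations have the same support, so one matching is unbroken although $d_\T=0$.
\end{question}

\end{document}
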